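\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\0}{{\bar 0}}
\newcommand{\1}{{\bar 1}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\tr}{tr}
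\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}

\title[The Exact Range of the Schur--Weyl Equivalence]{The Exact Range of the Schur--Weyl Equivalence for Wreath Product Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grimley and Kujawa proved that for $n\geq d+1$ the Schur--Weyl functor is an equivalence from supermodules for $S_d\wr A$ to an explicit category of $\gl_n(A)$-supermodules. Here $A$ is any associative superalgebra in characteristic zero. For every $A$ we determine all pairs $(n,d)$ for which this equivalence holds. If $1$ is a sum of supercommutators, the range of $d$ is at least quadratic in $n$, and for the Weyl algebra it is unbounded once $n\geq2$. For all $A$, $n$ and $d$ we also describe the image of the functor and decide when it is faithful.
\end{abstract}

\maketitle

\section{Introduction}

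\subsection{Overview}
Classical Schur--Weyl duality matches representations of the symmetric group $S_d$ with degree $d$ polynomial representations of $\gl_n$, provided $n\geq d$. Grimley and Kujawa \cite{GK} extended it to an arbitrary unital associative superalgebra $A$ over a field $\kk$ of characteristic zero. With $V_n=A^{\oplus n}$, they proved that
\[
F^A_{n,d}\colon S_d\wr A\text{-supermodules}\to\Pol_d(\gl_n(A)),\qquad N\mapsto V_n^{\otimes d}\otimes_{S_d\wr A}N,
\]
is an equivalence when $n\geq d+1$. The objects of $\Pol_d(\gl_n(A))$ are the $\gl_n(A)$-supermodules which are polynomial of degree $d$ over $\gl_n(\kk)$ and in which each diagonal matrix $E_{i,i}^a$ kills the vectors killed by $E_{i,i}^1$. This unified earlier theorems for loop, toroidal and type Q Lie (super)algebras.

An example in \cite{GK} shows that no better bound holds for all $A$ at once. For a given $A$, however, the bound can be far from the truth. For the Clifford superalgebra on one generator, the results of \cite{Se,DW} give the equivalence for $d\leq n(n+3)/2$. We find the exact range for every $A$, with no finiteness assumption.

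\subsection{Main Result}\label{SS:Intro}
Write $[A,A]$ for the span of the supercommutators. For $u\in\kk$ let $\Cliff_u=\kk[c]/(c^2-u)$ with $c$ odd. Over an algebraically closed field the finite-dimensional simple superalgebras are the matrix superalgebras $M_{r|s}$ and $Q_r=M_r(\Cliff_1)$. For $n\geq1$ put
\[
\gamma_n(M_{r|s})=(nr+1)(ns+1),\qquad \gamma_n(Q_r)=\binom{nr+2}{2}.
\]
Let $\nu_n(A)$ be the least value of $\gamma_n(\Sigma)$, where $\Sigma$ runs over those of these superalgebras, over all algebraically closed extensions of $\kk$, which admit a unital $\kk$-superalgebra homomorphism $A\to\Sigma$. If there are none, $\nu_n(A)=\infty$.

Two families need separate treatment. We call $A$ \emph{exceptional} if it has an ideal $J$ of one of the following kinds.
\begin{itemize}
\item \emph{Type M}: $A/J\cong\kk$, and $J$ has no nonzero supersymmetric bilinear form $\beta$ which is associative, meaning that $\beta(xy,z)=\beta(x,yz)$.
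\item \emph{Type Q}: $A/J\cong\Cliff_u$ with $u\neq0$, and $J\subseteq[A,A]$.
\end{itemize}
The exceptional superalgebras of dimension at most two are $\kk$ and the $\Cliff_u$, $u\in\kk$. We call these \emph{elementary}. All other exceptional superalgebras are infinite-dimensional.

\begin{thmA}
Let $n\geq2$. The functor $F^A_{n,d}$ is an equivalence onto $\Pol_d(\gl_n(A))$ if and only if
\[
d\leq\begin{cases}
n-1,&\text{if $A$ is not exceptional and $1\notin[A,A]$;}\\
\nu_{n-1}(A)-1,&\text{if $A$ is not exceptional and $1\in[A,A]$;}\\
n,&\text{if $A$ is exceptional of type M;}\\
\tfrac12n(n+3)-2,&\text{if $A$ is exceptional of type Q and $J\neq0$;}\\
\tfrac12n(n+3),&\text{if $A\cong\Cliff_u$ with $u\neq0$.}
\end{cases}
\]
For $n=1$ and $d\geq1$ it is an equivalence if and only if $A$ is elementary and $d<\nu_1(A)$.
\end{thmA}

In particular, if $1\in[A,A]$ then the hypothesis $d<n$ of \cite{GK} can always be relaxed to $d<n(n+1)/2$. For the Weyl algebra the equivalence holds for all $n\geq2$ and all $d$.

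Beyond the range of Theorem A, the target category can be corrected. In Section~\ref{SS:Reps} we define explicit conditions $(C_0),(C_1),\dotsc$, of which $(C_0)$ is the condition on the $E_{i,i}^a$ stated above.

\begin{thmB}
Let $n\geq1$ and $d\geq0$. The essential image of $F^A_{n,d}$ consists of the objects of $\Pol_d(\gl_n(A))$ satisfying $(C_r)$ for $1\leq r\leq d/n$. The functor is an equivalence onto this subcategory if and only if it is faithful, and this happens if and only if $d<\nu_n(A)$.
\end{thmB}

The proof in \cite{GK} uses tensors with $d$ distinct indices and one unused index, and these do not exist when $n\leq d$. We show instead that the obstruction to essential surjectivity is a supermodule whose weights have no zero entry. We then find the least degree of such a supermodule by extracting a finite-dimensional quotient of $A$ from a highest weight space.

Several ingredients come from earlier work. The identities in $(C_r)$ are super versions of Seligman's symmetric identities. For $n=1$ and purely even $A$, the description of the image amounts to Seligman's theorem, in the form proved by Manning, Neher and Salmasian \cite[Theorem 1.7]{MNS}. For $A=\kk$ and $A=\Cliff_1$ it amounts to the presentations of Doty--Giaquinto \cite{DG} and Du--Wan \cite{DW}. Lemma~\ref{L:Garland} is a form of Garland's identity \cite{Ga}, and closely related identities on highest weight spaces are used in \cite{MNS}. Lemma~\ref{L:semilinear} is an idea from the Galois theory of rings (see \cite{Mo}). Proposition~\ref{P:two} is modelled on the treatment of commuting maps and Lie homomorphisms by functional identities \cite{BCM}.

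\subsection{Future Directions}
We do not treat the variants proposed in \cite{GK}, namely $\gl_{m|n}(A)$, positive characteristic and quantization. One can ask for the exact range in each of them. We also leave open when $F^A_{n,d}$ is full for $d\geq\nu_n(A)$; compare \cite{DKMZ}.

\section{Preliminaries}

\subsection{Notation and Conventions}
Throughout, $\kk$ has characteristic zero and $A\neq0$. Ideals, subalgebras and submodules are $\Z_2$-graded. We write multilinear formulas as if their arguments were even; the rule of signs gives the general case. Symmetric powers and brackets are taken in the super sense. A \emph{supertrace} is a linear map on $A$ vanishing on $[A,A]$.

As in \cite{GK}, $E_{i,j}^a\in\gl_n(A)$ has $a$ in position $(i,j)$ and zeros elsewhere, $h_i=E_{i,i}^1$, and $\Lambda(n,d)$ is the set of $n$-tuples of nonnegative integers with sum $d$. Weights are taken with respect to $h_1,\dotsc,h_n$. For $a\in A$, we write $a_i\in A^{\otimes d}\subseteq S_d\wr A$ for $a$ placed in the $i$th factor.

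\subsection{Polynomial Supermodules}
Let $\cG$ be the Grassmann algebra on countably many odd generators, with augmentation ideal $\mathfrak m$. A \emph{point} of a superspace $W$ is an element of $(\mathfrak m\otimes W)_\0$. Let $B$ be a unital superalgebra. A $W$-valued \emph{series} on $B$ is a sequence of linear maps $f_j\colon\Sym^jB\to W$, $j\geq0$. Its value at $g=1+x$, where $x$ is a point of $B$, is
\[
f(g)=\sum_{j\geq0}\frac1{j!}f_j(x,\dotsc,x)\in\cG\otimes W.
\]
The sum is finite, and the values determine the $f_j$. The series is a \emph{polynomial of degree at most $\ell$} if $f_j=0$ for $j>\ell$. We write $\partial_y$ for the derivative in the direction $y$.

Write $U(B)=U(\gl_1(B))$, so that $U(\gl_n(A))=U(M_n(A))$. Define a $U(B)$-valued series by
\[
D(g)=\exp(\log g)=\sum_{j\geq0}\frac1{j!}\Phi_j(x,\dotsc,x),
\]
where the logarithm is computed in $B$ and the exponential in $U(B)$. The Campbell--Hausdorff formula gives $D(gg')=D(g)D(g')$, and hence
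\begin{equation}\label{E:derivative}
\partial_{gy}D(g)=D(g)\,y,\qquad \partial_{yg}D(g)=y\,D(g).
\end{equation}
Thus $\Phi_0=1$ and
\begin{equation}\label{E:recursion}
\Phi_{j+1}(x,\dotsc,x,y)=\Phi_j(x,\dotsc,x)\,y-j\,\Phi_j(x,\dotsc,x,xy).
\end{equation}
By the PBW theorem the $\Phi_j$ give a linear isomorphism $\Sym B\to U(B)$. So $\phi\mapsto\phi\circ D$ identifies linear maps $U(B)\to W$ with $W$-valued series.

A $\gl_1(B)$-supermodule $L$ has \emph{degree} $s\in\kk$ if $1_B$ acts by $s$. Let $D_L$ be the image of $D$ in $\End(L)$. We call $L$ \emph{polynomial} if it has a degree and $D_L$ is a polynomial. Note that $D_{L\otimes L'}=D_L\otimes D_{L'}$, and that $D_{L^*}$ is the transpose of $D_L^{-1}$. Let
\[
\zeta_d\colon U(B)\to\Gamma^dB:=(B^{\otimes d})^{S_d}
\]
be the homomorphism with $b\mapsto b_1+\dotsb+b_d$.

\begin{lemma}\label{L:polynomial}
The map $\zeta_d$ is surjective. Suppose $\phi$ is a nonzero linear map on $U(B)$ such that $\phi\circ D$ is a polynomial and $\phi(u1_B)=s\phi(u)$ for all $u$. Then $s\in\Z_{\geq0}$ and $\phi$ factors through $\zeta_s$.

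A supermodule of degree $d\in\Z_{\geq0}$ is polynomial if and only if it factors through $\zeta_d$, if and only if $\Phi_{d+1}$ acts on it by zero.
\end{lemma}

\begin{proof}
We have $\zeta_d(D(g))=g^{\otimes d}$, whose coefficients span $\Gamma^dB$. By \eqref{E:derivative} with $y=1_B$, the polynomial $\phi(D(g))$ is an eigenvector of the Euler operator with eigenvalue $s$. Hence it is homogeneous of degree $s$ in $g$, and equals $\theta(g^{\otimes s})$ for a linear map $\theta$. Then $\phi=\theta\zeta_s$. The last assertion follows, using \eqref{E:recursion}.
\end{proof}

\begin{lemma}\label{L:rankone}
Let $d\geq1$. All $\gl_1(A)$-supermodules of degree $d$ are polynomial if and only if $A_\0=\kk$ and $\dim A_\1\leq d$.
\end{lemma}

\begin{proof}
The associated graded algebra of $U(A)/(1_A-d)$ is $\Sym(A/\kk)$. If $\Phi_{d+1}$ vanishes in this quotient, then $\Sym^{d+1}(A/\kk)=0$, which is the stated condition. Conversely, under that condition $\Sym(A/\kk)$ and $\Gamma^dA$ have the same finite dimension.
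\end{proof}

\subsection{Representations}\label{SS:Reps}
For a $\gl_n(A)$-supermodule $M$, let $M[r]$ be the $r$-eigenspace of $h_n$. It is a $\gl_1(A)$-supermodule of degree $r$ through $a\mapsto E_{n,n}^a$.

\begin{definition}
Consider the following conditions on $M$.
\begin{itemize}
\item[$(P_d)$] $M$ is a direct sum of weight spaces $M_\lambda$ with $\lambda\in\Lambda(n,d)$.
\item[$(C_r)$] The $\gl_1(A)$-supermodule $M[r]$ is polynomial; that is, $\Phi_{r+1}$ kills it.
\end{itemize}
We call $M$ \emph{positive} of degree $d$ if it satisfies $(P_d)$ and no weight of $M$ has a zero entry.
\end{definition}

Thus $(C_0)$ says that $E_{n,n}^a=0$ on $M[0]$, and $(C_1)$ says that $E_{n,n}^aE_{n,n}^b=E_{n,n}^{ab}$ on $M[1]$. Under $(P_d)$, the operators $\exp(E^1_{i,j})\exp(-E^1_{j,i})\exp(E^1_{i,j})$ permute the indices. So $(C_r)$ is unchanged if $n$ is replaced by another index, and $M$ is positive if and only if $M[0]=0$. By complete reducibility, $(P_d)$ says that $M$ is polynomial of degree $d$ over $\gl_n(\kk)$. Therefore $\Pol_d=\Pol_d(\gl_n(A))$ is defined by $(P_d)$ and $(C_0)$. It contains all positive and all polynomial supermodules of degree $d$, and the polynomial ones satisfy every $(C_r)$.

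Let $1_{[r]}$ be an interpolation polynomial in $h_n$ which projects onto $M[r]$ under $(P_d)$. Then $\Pol_d$ is the category of supermodules for the quotient $\cU$ of $U(\gl_n(A))$ by the relations
\begin{equation}\label{E:relations}
h_1+\dotsb+h_n=d,\qquad h_i(h_i-1)\dotsm(h_i-d)=0,\qquad E_{n,n}^a1_{[0]}=0.
\end{equation}
Let $\cK$ be the kernel of the surjection $\cU\to\Gamma^dM_n(A)$. Matrix transposition identifies the super-opposites of $\cU$ and $\cK$ with the corresponding objects for the super-opposite $A^{\mathrm{sop}}$. It preserves the relations expressing $(C_r)$.

\subsection{The Schur--Weyl Functor}
As $\gl_n(\kk)$-supermodules, $F^A_{n,d}(N)\cong(\kk^n)^{\otimes d}\otimes_{\kk S_d}N$; see \cite{GK}. Hence the vanishing of $F^A_{n,d}(N)$ depends only on the action of $S_d$, and forces $N=0$ when $n\geq d$. Also
\begin{equation}\label{E:zero}
F^A_{n,d}(N)[0]\cong F^A_{n-1,d}(N).
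\end{equation}
The next lemma is standard; $\Gamma^dM_n(A)$ is the generalized Schur superalgebra of \cite{EK}.

\begin{lemma}\label{L:Morita}
The essential image of $F^A_{n,d}$ consists of the polynomial supermodules of degree $d$. The functor is faithful if and only if it kills no nonzero object, and then it is an equivalence onto its essential image.
\end{lemma}

\begin{proof}
Put $W=S_d\wr A$ and $P=V_n^{\otimes d}$. Since $P$ is free of finite rank over $A^{\otimes d}$, averaging shows that it is finitely generated projective over $W$. Moreover $\End_W(P)=\Gamma^dM_n(A)$. Hence $P\otimes_W\Hom_W(P,W)\cong\Gamma^dM_n(A)$, which gives the first assertion. The functor is exact, so it is faithful exactly when it kills no nonzero object. It kills the quotient of $W$ by the trace ideal of $P$. So if it is faithful then $P$ is a progenerator, and Morita's theorem applies.
\end{proof}

Taking $n=1$, each polynomial $\gl_1(A)$-supermodule $L$ of degree $\ell$ is $e\tilde L$ for some $S_\ell\wr A$-supermodule $\tilde L$, where $e=\frac1{\ell!}\sum_{w\in S_\ell}w$. A linear map $\phi$ between $A^{\otimes j}$-supermodules is \emph{$\sigma$-semilinear}, for $\sigma\in S_j$, if $\phi a_i=a_{\sigma(i)}\phi$ for all $a$ and $i$.

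\begin{lemma}\label{L:semilinear}
Suppose $F^A_{1,j}$ is faithful, and let $Q,Q'$ be $A^{\otimes j}$-supermodules. Every $\gl_1(A)$-homomorphism $Q\to Q'$ is uniquely a sum $\sum_{\sigma\in S_j}\phi_\sigma$ with $\phi_\sigma$ $\sigma$-semilinear.
\end{lemma}

\begin{proof}
Let $\operatorname{Ind}$ be induction from $A^{\otimes j}$ to $S_j\wr A$. Then $F^A_{1,j}(\operatorname{Ind}Q)=Q$. By Lemma~\ref{L:Morita},
\[
\Hom_{\gl_1(A)}(Q,Q')=\Hom_{S_j\wr A}(\operatorname{Ind}Q,\operatorname{Ind}Q')=\bigoplus_{\sigma\in S_j}\Hom_{A^{\otimes j}}(Q,\sigma^{-1}\otimes Q').\qedhere
\]
\end{proof}

We recall the results of Sergeev and Berele--Regev \cite{Se,BR}; see also \cite[Chapter 3]{CW}. Let $\kk$ be algebraically closed. The superalgebras $S_d\wr M_{r|s}$ and $S_d\wr Q_r$ are Morita equivalent to $\kk S_d$ and $S_d\wr\Cliff_1$, and are semisimple. Their simple supermodules are labelled by partitions and by strict partitions $\mu$ of $d$, respectively. The functor $F_{n,d}$ kills the one labelled by $\mu$ exactly when $\mu_{nr+1}>ns$ in the first case, and when $\mu_{nr+1}>0$ in the second. So, for $\Sigma=M_{r|s}$ or $Q_r$,
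\begin{equation}\label{E:Sergeev}
F^\Sigma_{n,d}\text{ is faithful}\iff d<\gamma_n(\Sigma).
\end{equation}
Each such $\Sigma$ has a nonzero homogeneous supertrace, and $1\in[\Sigma,\Sigma]$ only for $M_{r|r}$ and $Q_r$.

\section{The Image of the Schur--Weyl Functor}

\subsection{Key Polynomiality Result}

\begin{proposition}\label{P:key}
Let $M$ satisfy $(P_d)$ and $(C_0),\dotsc,(C_r)$. If some entry of $\lambda$ is at most $r$, then $\ker\zeta_d$ annihilates $M_\lambda$.
\end{proposition}

\begin{proof}
By symmetry assume $\lambda_n\leq r$. Fix $v\in M_\lambda$ and put $f(g)=D(g)v$. By Lemma~\ref{L:polynomial}, it suffices to show that $f$ has bounded degree in each column of $g$. For a point $y$ of $V_n$, let $y^{(j)}$ be the matrix with $j$th column $y$ and other columns zero.

With $w=g^{-1}y$ we have
\[
g+y^{(n)}=g\,\bigl(1+E_{n,n}^{w_n}\bigr)\Bigl(1+\sum_{i<n}E_{i,n}^{w_i}\Bigr).
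\]
The last factor acts by $\exp(\sum_{i<n}E_{i,n}^{w_i})$, whose term of degree $k$ sends $v$ into $M[\lambda_n-k]$. On that space the middle factor acts by a polynomial in $w_n$ of degree at most $\lambda_n-k$. Hence $f$ has degree at most $r$ in the last column.

Now fix $j<n$ and consider the vector fields
\[
X=\partial_{gE^1_{n,j}},\qquad Y=\partial_{y^{(n)}},\qquad Z=\partial_{y^{(j)}}.
\]
Then $[Y,X]=Z$, and $Z$ commutes with $X$ and $Y$. We have shown that $Y^{r+1}f=0$, and \eqref{E:derivative} gives $X^{d+1}f=D(g)(E^1_{n,j})^{d+1}v=0$.

We claim that $X^pf=Y^qf=0$ implies $Z^Nf=0$, with $N$ depending only on $p$ and $q$. For $p=1$ this follows from $X^qY^qf=(-1)^qq!\,Z^qf$. For $p>1$, the series $Xf$ is killed by $X^{p-1}$ and $Y^{q+1}$. By induction $XZ^{N'}f=0$ for a suitable $N'$, and the case $p=1$ applies to $Z^{N'}f$. This proves the claim, which bounds the degree of $f$ in column $j$.
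\end{proof}

\subsection{Describing the Image}

\begin{theorem}\label{T:image}
A $\gl_n(A)$-supermodule is in the essential image of $F^A_{n,d}$ if and only if it satisfies $(P_d)$, and $(C_r)$ for $0\leq r\leq d/n$.
\end{theorem}

\begin{proof}
Every element of $\Lambda(n,d)$ has an entry at most $d/n$. Apply Proposition~\ref{P:key} and Lemma~\ref{L:Morita}.
\end{proof}

From now on, essential surjectivity refers to the target $\Pol_d$. It is equivalent to $\cK=0$.

\begin{corollary}\label{C:kernel}
If all objects of $\Pol_d$ satisfy $(C_0),\dotsc,(C_r)$, then every entry of every weight of $\cK$, as a left or right $\cU$-supermodule, exceeds $r$. In particular, $\cK$ is always positive.
\end{corollary}

\begin{proof}
Let $1_\lambda\in\cU$ be the idempotent for a weight $\lambda$ with an entry at most $r$. Proposition~\ref{P:key} for $M=\cU$ gives $\cK1_\lambda=0$. The same argument for $A^{\mathrm{sop}}$ gives $1_\lambda\cK=0$.
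\end{proof}

\section{Faithfulness}

In Sections~\ref{SS:chains} and~\ref{SS:finite} we assume that
\begin{equation}\tag{$*$}
\text{$\kk$ is uncountable and algebraically closed, and $A$ is finitely generated.}
\end{equation}
Lemma~\ref{L:reduction} will let us reduce to this case.

\subsection{Chains}\label{SS:chains}

\begin{definition}
A \emph{chain} for $A$ of type $(\lambda_1,\dotsc,\lambda_n)\in\kk^n$ is a sequence of nonzero $\gl_1(A)$-supermodules $L_1,\dotsc,L_n$ such that $L_i$ has degree $\lambda_i$ and each $L_i\otimes L_{i+1}^*$ is polynomial.
\end{definition}

By Lemma~\ref{L:polynomial}, $\lambda_i-\lambda_{i+1}\in\Z_{\geq0}$. Replacing the $L_i$ by nonzero submodules gives another chain. The next lemma does not need $(*)$.

\begin{lemma}\label{L:Garland}
Let $M$ be a weight supermodule for $\gl_n(A)$ with finitely many weights. Let $0\neq T\subseteq M_\lambda$ be stable under all $E_{i,i}^a$ and killed by all $E_{i,i+1}^a$. Let $D_i$ be the series of the representation $\rho_i(a)=E_{i,i}^a|_T$. Then $\ell=\lambda_i-\lambda_{i+1}\in\Z_{\geq0}$, and $D_i(g)D_{i+1}(g)^{-1}$ is a polynomial of degree at most $\ell$.
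\end{lemma}

\begin{proof}
By $\mathfrak{sl}_2$-theory, $\ell\in\Z_{\geq0}$ and $(E^1_{i+1,i})^{\ell+1}T=0$. For points $x$ of $A$ and $t$ of $\kk$, put $g=1+tx$. In rows and columns $i,i+1$ we have
\[
\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}1&0\\t&1\end{pmatrix}
=\begin{pmatrix}1&0\\tg^{-1}&1\end{pmatrix}\begin{pmatrix}g&0\\0&g^{-1}\end{pmatrix}\begin{pmatrix}1&g^{-1}x\\0&1\end{pmatrix}.
\]
Apply $D$, act on $v\in T$, and project to $M_\lambda$. The left side has degree at most $\ell$ in $t$, and the right side is $D_i(g)D_{i+1}(g)^{-1}v$.
\end{proof}

Call a weight $\lambda$ of $M$ \emph{maximal} if no $\lambda+\varepsilon_i-\varepsilon_{i+1}$ is a weight, where the $\varepsilon_i$ are the standard basis vectors.

\begin{proposition}\label{P:chain}
If $M$ is as in Lemma~\ref{L:Garland} and $\lambda$ is a maximal weight, then $A$ has a chain of type $\lambda$. If $M$ is polynomial, its members can be chosen polynomial.
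\end{proposition}

\begin{proof}
Take $T=M_\lambda$. Let $R$ be a simple quotient of the superalgebra generated by all $\rho_i(A)$, and let $R_i\subseteq R$ be generated by the image of $\rho_i(A)$. The $R_i$ supercommute with one another. Odd supercentral elements of $R$ square to zero, so they vanish. The even central elements form a field of countable dimension over $\kk$, so they are scalars.

Let $R'$ be generated by the $R_j$ with $j\neq i$. We claim that multiplication $R_i\otimes R'\to R$ is injective. Suppose $\sum_kx_ky_k=0$, with $x_k\in R_i$ homogeneous and linearly independent and $y_k\in R'$. The density theorem gives an operator $\Theta$ in the multiplication algebra of $R$ with $\Theta x_1=1$ and $\Theta x_k=0$ for $k>1$. It is a sum of operators $x\mapsto u'uxvv'$ with $u,v\in R_i$ and $u',v'\in R'$. Replace each by $x\mapsto u'v'uxv$. The resulting operator agrees with $\Theta$ on $R_i$ and is right $R'$-linear. Applying it gives $y_1=0$, and likewise all $y_k=0$.

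By Lemma~\ref{L:Garland}, $D_i(g)\otimes D_{i+1}(g)^{-1}$ is therefore a polynomial with values in $R_i\otimes R_{i+1}$. Take $L_i$ to be the left regular supermodule of $R_i$. If $M$ is polynomial, so is each $D_i$.
\end{proof}

\subsection{Passing to a Finite-Dimensional Quotient}\label{SS:finite}
We use the theorem of Levitzki and Kaplansky that a finitely generated algebra which is algebraic of bounded degree is finite-dimensional \cite[Section 6.4]{He}.

\begin{lemma}\label{L:middle}
Let $L\neq0$ be a $\gl_1(A)$-supermodule.
\begin{enumerate}
\item Suppose $L\otimes L'$ and $L^*\otimes L''$ are polynomial for some nonzero $L',L''$. Then an ideal of finite codimension in $A$ acts on $L$ by scalars, and $L$ has a nonzero finite-dimensional submodule.
\item If $L$ is finite-dimensional and polynomial, then an ideal of finite codimension kills $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
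Let $\rho$ be the action on $L$. For (1), choose even matrix coefficients $y$ of $D_{L'}$ and $y'$ of $D_{L''}$ with constant term $1$. Then $P=yD_L$ and $P'=y'D_L^{-1}$ are polynomials, and so is the scalar series $\Delta=yy'=PP'$. Fix $m>\deg P+\deg P'$. By \eqref{E:derivative}, for $x\in A$,
\[
(\partial_xP)(g)\,P'(g)=\Delta(g)\rho(xg^{-1})+y'(g)(\partial_xy)(g).
\]
Put $g=1-ta$ with $a\in A_\0$, and write $\Delta(1-ta)=\sum_j\alpha_jt^j$, where $\alpha_0=1$. The coefficient of $t^m$ shows that $\rho(xq_a)$ is a scalar, where $q_a=\sum_j\alpha_ja^{m-j}$. Since $xq_ax'=x'xq_a+[xq_a,x']$, the ideal $I$ generated by all $q_a$ acts by scalars.

The even part of $\bar A=A/I$ is algebraic of degree at most $m$. Choose finitely many homogeneous generators of $\bar A$. The even ones generate a finite-dimensional unital subalgebra $A'$. Then $\bar A_\0$ is generated by $A'$ and the spaces $xA'x'$, with $x,x'$ odd generators, so it is finite-dimensional. So is $\bar A_\1=\sum_x\bar A_\0xA'$.

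Finally, $\rho(U(A))$ is spanned by the coefficients of $D_L=y^{-1}P$, hence by those of $P$. These are combinations of products of at most $m$ elements of the finite-dimensional space $\rho(A)$. Thus $\rho(U(A))$ is finite-dimensional, proving (1).

For (2), take $P=D_L$. On the line $g=1-ta$, let $P'$ and $\Delta$ be the ordinary adjugate and determinant of $P$. Their degrees are bounded independently of $a$, and $(\partial_xP)P'=\Delta\rho(xg^{-1})$. The same argument now gives $\rho(I)=0$.
\end{proof}

\begin{lemma}\label{L:truncate}
Let $I$ be an ideal of finite codimension. Let $L,L'\neq0$, where $L$ has degree $s$, $I$ kills $L'$, and $L\otimes L'$ is polynomial. Then there is a nonzero finite-dimensional $\bar L$, killed by $I$ and of degree $s-p$ for some $p\in\Z_{\geq0}$, such that $\bar L\otimes L'$ is polynomial. If $L$ is polynomial, so is $\bar L$.
\end{lemma}

\begin{proof}
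Let $X,X'\subseteq U(A)^*$ be the spans of the matrix coefficients of $L,L'$, viewed as series. They are stable under the vector fields $\partial_{ga}$ and $\partial_{ag}$ for $a\in A$. The space $XX'$ consists of polynomials of degree at most some $\ell$. The space $X'$ contains an invertible series and is killed by $\partial_z$ for all $z\in I$. Hence any product of $\ell+1$ such derivatives kills $X$.

Let $p$ be maximal such that the span $\bar X$ of all $\partial_{z_1}\dotsm\partial_{z_p}X$, with $z_i\in I$, is nonzero. Then $\bar X$ consists of series on $A/I$, and $\bar XX'$ consists of polynomials of degree at most $\ell$ on $A/I$. So $\bar X$ is finite-dimensional. We have $[\partial_z,\partial_{ga}]=\partial_{za}$ and $[\partial_z,\partial_{ag}]=\partial_{az}$. It follows that $\bar X$ is stable under both families of vector fields, and that the Euler operator acts on it by $s-p$.

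Let $\bar L$ be $\bar X$ with $a$ acting by $\partial_{ga}$. Its matrix coefficients lie in $\bar X$, by stability under the $\partial_{ag}$. The assertions follow.
\end{proof}

\begin{lemma}\label{L:simple}
Suppose a chain of type $\mu$ consists of finite-dimensional supermodules killed by an ideal $I$ of finite codimension. Then each simple quotient $\Sigma$ of $A/I$ has a finite-dimensional chain of some type $\mu^\Sigma$, with $\sum_\Sigma\mu^\Sigma=\mu$. If the original members are polynomial, so are the new ones.
\end{lemma}

\begin{proof}
The algebra $A/I$ has a semisimple complement to its radical which is stable under the parity automorphism \cite{Ta}. This is a unital subsuperalgebra $\prod\Sigma$. Replace each member of the chain by a simple $\gl_1(\prod\Sigma)$-submodule. The identity of each $\Sigma$ acts on it by a scalar. Now restrict to $\Sigma$.
\end{proof}

\subsection{The Range of Faithfulness}
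We return to arbitrary $\kk$ and $A$.

\begin{lemma}\label{L:reduction}
If $d<\nu_n(A)$, then each finite subset of $A$ lies in a finitely generated unital subsuperalgebra $A'$ such that $d<\nu_n(K\otimes A')$ for every field extension $K$ of $\kk$.
\end{lemma}

\begin{proof}
Only finitely many types $\Sigma$ have $\gamma_n(\Sigma)\leq d$. For each, the homomorphisms $A\to\Sigma$ are the solutions of a system of polynomial equations over $\kk$, in the coordinates of the images of the elements of $A$. There are no solutions in any extension field, so finitely many of the equations generate the unit ideal. Choose $A'$ to contain the elements involved in these equations.
\end{proof}

\begin{theorem}\label{T:faithful}
The functor $F^A_{n,d}$ is faithful if and only if $d<\nu_n(A)$.
\end{theorem}

\begin{proof}
If $d\geq\nu_n(A)$, pull back a supermodule killed by a suitable $F^\Sigma_{n,d}$, using \eqref{E:Sergeev}.

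Conversely, suppose $d<\nu_n(A)$ and $F^A_{n,d}(N)=0$ with $N\neq0$. Put $B=M_n(A)$. Then $V_n^{\otimes d}\otimes_{A^{\otimes d}}N$ is a nonzero $S_d\wr B$-supermodule killed by $F^B_{1,d}$. A homomorphism from $B$ to $M_{r|s}$ or $Q_r$, cut down by $E^1_{1,1}$, gives one from $A$ to $M_{(r/n)|(s/n)}$ or $Q_{r/n}$. So $\nu_n(A)\leq\nu_1(B)$, and we may assume $n=1$. By Lemma~\ref{L:reduction} we may also assume $(*)$.

Let $m\geq2$ be least with $F^A_{m,d}(N)\neq0$. This supermodule is polynomial, and it is positive by \eqref{E:zero}. The first two members from Proposition~\ref{P:chain} form a chain of polynomial supermodules whose degrees are positive and have sum at most $d$. Apply both parts of Lemma~\ref{L:middle} to the second member, then Lemma~\ref{L:truncate} to the first, and then Lemma~\ref{L:simple}. We obtain a simple quotient $\Sigma$ of $A$ with a chain $L_1,L_2$ of finite-dimensional polynomial supermodules of degrees $p,q$, where $q\geq1$ and $p+q\leq d$. Since $d<\gamma_1(\Sigma)$, Lemma~\ref{L:semilinear} applies to $\Sigma$ for all $j\leq d$.

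The supermodule $L=L_2^*\otimes L_1$ is polynomial of degree $p-q$. Coevaluation and evaluation give homomorphisms $\iota\colon L_1\to L_2\otimes L$ and $\eta\colon L\otimes L_2\to L_1$, and the composite
\[
(1\otimes\eta)(\iota\otimes1)\colon L_1\otimes L_2\to L_2\otimes L_1
\]
is the flip. Extend these maps to $\tilde L_1,\tilde L_2,\tilde L$ by composing with the symmetrizers. Decomposing $\iota$ and $\eta$ writes the composite as a sum of $\sigma$-semilinear maps with $\sigma(p+q)>q$. The extended flip is a sum of $\sigma$-semilinear maps with $\sigma(p+q)\leq q$. By uniqueness the flip is zero, a contradiction.
\end{proof}

Together with Lemma~\ref{L:Morita} and Theorem~\ref{T:image}, this proves Theorem B.

\section{The Schur--Weyl Equivalence}

\subsection{Chains of Length Two}

\begin{proposition}\label{P:two}
Suppose $1\in[A,A]$, and let $L_1,L_2$ be a chain of type $(s,s-\ell)$. If $\ell+2<\nu_1(A)$, then $s\in\{0,1,\dotsc,\ell\}$.
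\end{proposition}

\begin{proof}
By Theorem~\ref{T:faithful}, Lemma~\ref{L:semilinear} applies for $j\leq\ell+2$. Write $L=L_1\otimes L_2^*=e\tilde L$. Let $\rho,\rho'$ be the actions of $\gl_1(A)$ on the two factors, extended by zero on $(1-e)\tilde L$. They supercommute, and $\rho(a)+\rho'(a)=\sum_ia_ie$.

Make $A\otimes\tilde L$ and $\Hom(A,\tilde L)$ into $A\otimes A^{\otimes\ell}$-supermodules. The extra factor, numbered $0$, acts by $x_0(a\otimes v)=xa\otimes v$ and $(x_0\phi)(b)=\phi(bx)$. Since $[\sum_ix_i,\rho(a)]=\rho([x,a])$, the map
\[
\Xi\colon A\otimes\tilde L\to\Hom(A,\tilde L),\qquad \Xi(a\otimes v)(b)=\rho(ab)v,
\]
is a $\gl_1(A)$-homomorphism. Write it as $\sum_\sigma\Xi_\sigma$. By uniqueness, the identity $\Xi(ax\otimes v)(b)=\Xi(a\otimes v)(xb)$ holds for each $\Xi_\sigma$. Hence $\Xi_\sigma(a\otimes v)(b)=\xi_\sigma(ab)v$ for linear maps $\xi_\sigma\colon A\to\End(\tilde L)$. For $w\in S_\ell$, the identities $\Xi w=\Xi=w\Xi$ similarly give $\xi_{\sigma w}=\xi_\sigma w$ and $\xi_{w\sigma}=w\xi_\sigma$.

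Put $\tau=\ell!\,\xi_1$ and $c_i=\ell!\,\xi_{(0\,i)}(1)$. Semilinearity says that $\tau$ is a supertrace, that $\tau(a)$ and $c_i$ supercommute with $A^{\otimes\ell}$, and that $\ell!\,\xi_{(0\,i)}(a)=a_ic_i$. With $c_i'=1-c_i$ we obtain
\[
\rho(a)=\Bigl(\tau(a)+\sum_ia_ic_i\Bigr)e,\qquad \rho'(b)=\Bigl(-\tau(b)+\sum_jb_jc_j'\Bigr)e.
\]
The operators in parentheses commute with $S_\ell$. So $[\rho(a),\rho'(b)]=0$ becomes
\begin{multline*}
\Bigl(-[\tau(a),\tau(b)]-\sum_ia_i[c_i,\tau(b)]+\sum_jb_j[\tau(a),c_j']\\
+\sum_{i\neq j}a_ib_j[c_i,c_j']+\sum_i(ab)_ic_ic_i'-\sum_i(ba)_ic_ic_i'\Bigr)e=0.
\end{multline*}

Substitute $a=a'a''$ and $b=b'b''$. Regard each term as a map $A\otimes A\otimes\tilde L\to\Hom(A\otimes A,\tilde L)$, with $a'\otimes b'$ in the source and $a''\otimes b''$ as the argument in the target. Label the two extra factors $\alpha,\beta$. Each term in parentheses is semilinear, for a permutation which sends $(\alpha,\beta)$ to
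\[
(\alpha,\beta),\quad(i,\beta),\quad(\alpha,j),\quad(i,j),\quad(i,\alpha),\quad(\beta,i),
\]
respectively. These permutations lie in distinct cosets $\sigma S_\ell$. By uniqueness, every term vanishes. Thus the $c_i$ are commuting idempotents. As $\tau(1)=0$, the scalar $s$ is an eigenvalue of $c_1+\dotsb+c_\ell$.
\end{proof}

\subsection{Positive Supermodules}
Assume $n\geq2$ until Section~\ref{SS:main}, and put
\[
\delta=\begin{cases}n,&1\notin[A,A];\\ \nu_{n-1}(A),&1\in[A,A].\end{cases}
\]

\begin{theorem}\label{T:positive}
Let $M\neq0$ satisfy $(P_d)$, and suppose all entries of its weights are at least $t$, where $t\geq1$. Then $d\geq\delta+n(t-1)$.
\end{theorem}

\begin{proof}
This is clear if $1\notin[A,A]$, so let $1\in[A,A]$. By Lemma~\ref{L:reduction}, a counterexample would give one satisfying $(*)$, still with $1\in[A,A]$. So assume $(*)$. Proposition~\ref{P:chain} gives a chain $L_1,\dotsc,L_n$ of type $\lambda\in\Lambda(n,d)$ with $\lambda_n\geq t$. It suffices to prove that
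\begin{equation}\label{E:goal}
\sum_{i<n}(\lambda_i-\lambda_n)\geq\nu_{n-1}(A)-n.
\end{equation}
For $n=2$ this follows from Proposition~\ref{P:two}, since $\lambda_1>\lambda_1-\lambda_2$. Let $n\geq3$.

\emph{Step 1: the middle members.} By Lemma~\ref{L:middle} we may take $L_2,\dotsc,L_{n-1}$ finite-dimensional. The same lemma gives an ideal $I$ of finite codimension which acts on each of them by scalars and kills $L_i\otimes L_{i+1}^*$ for $2\leq i\leq n-2$. Let $\chi(a)$ be the ordinary trace of $a$ on $L_2$, divided by $\dim L_2$. Then $I$ acts on each of $L_2,\dotsc,L_{n-1}$ by $\chi$, and $\chi$ vanishes on $A_\1$, on $[A_\0,A_\0]$ and on $[A,I]$. We claim that $\chi|_I$ extends to an even supertrace on $A$.

Put $\bar A=A/I$. Its quotient by $\bar A_\1+\bar A_\1\bar A_\1$ is a finite-dimensional ordinary algebra in which $1$ is a sum of commutators, so that quotient is zero. Write $1=\sum_kx_ky_k$ with $x_k,y_k\in\bar A_\1$. The form $\beta(x,y)=\chi([x,y])$ on $\bar A_\1$ is well defined and symmetric, and $\beta(xa,y)=\beta(x,ay)$ for $a\in\bar A_\0$. Define an even functional on $\bar A$ by $\psi(a)=\sum_k\beta(x_k,y_ka)$ for $a\in\bar A_\0$. For odd $x,y$,
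\[
\psi(xy)=\sum_k\beta(x_ky_kx,y)=\beta(x,y).
\]
Hence $\psi([x,y])=2\beta(x,y)$. For even $a$ we get $\psi(axy)=\beta(y,ax)=\beta(ya,x)=\psi(xya)$, so $\psi$ kills $[\bar A_\0,\bar A_\0]$. Therefore $\tau=\chi-\frac12\psi$ is the required supertrace.

Since $\tau(1)=0$, twisting every $L_i$ by the character $-\tau$ gives a chain of the same type. So we may assume that $I$ kills $L_2,\dotsc,L_{n-1}$.

\emph{Step 2: a simple quotient.} Apply Lemma~\ref{L:truncate} to the pairs $(L_1,L_2^*)$ and $(L_n^*,L_{n-1})$. This gives a finite-dimensional chain killed by $I$, of type $(\lambda_1-p,\lambda_2,\dotsc,\lambda_{n-1},\lambda_n+q)$ with $p,q\in\Z_{\geq0}$. Since $\lambda_n+q>0$, Lemma~\ref{L:simple} gives a simple quotient $\Sigma$ of $A$ and a finite-dimensional chain $L_1',\dotsc,L_n'$ for $\Sigma$ whose type $\mu$ satisfies
\[
\mu_n\notin\Z_{\leq0},\qquad \mu_i-\mu_{i+1}\leq\lambda_i-\lambda_{i+1}.
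\]
As $1\in[\Sigma,\Sigma]$, we have $\Sigma=M_r(C)$ with $C=Q_1$ or $M_{1|1}$. Put $\kappa=1$ or $2$ accordingly, and $m=(n-1)r$. Then
\[
\nu_1(C)=\kappa+2,\qquad \nu_{n-1}(A)\leq\gamma_{n-1}(\Sigma)=m+1+\kappa\binom{m+1}2.
\]

\emph{Step 3: counting.} Each $L_i'$ is a finite-dimensional $\gl_r(C)$-supermodule on which the identity matrix acts by a scalar, so it is a weight module. Choose a maximal weight $(s_{(i-1)r+1},\dotsc,s_{ir})$ of $L_i'$. Its entries sum to $\mu_i$.

For each $j<nr$, the superalgebra $C$ has a chain of type $(s_j,s_{j+1})$. If $r\nmid j$, this follows from Proposition~\ref{P:chain}. If $j=ir$, take the $s_j$-eigenspace of $h_1$ on $L_i'$ and the $s_{j+1}$-eigenspace of $h_1$ on $L_{i+1}'$, with $C$ acting through the $(1,1)$ entry. They are nonzero because the sets of weights are invariant under permutations.

Thus $s_j-s_{j+1}\in\Z_{\geq0}$. By Proposition~\ref{P:two} this difference is at least $\kappa$, unless $s_j\in\Z_{\geq0}$ and $s_{j+1}\in\Z_{\leq0}$. Since $\mu_n\notin\Z_{\leq0}$, none of $s_1,\dotsc,s_{m+1}$ lies in $\Z_{\leq0}$. Hence $s_j-s_{j+1}\geq\kappa$ for $j\leq m$, and $s_{m+1}-s_{m+2}\geq1$ if $r\geq2$. Consequently
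\begin{align*}
\sum_{i<n}(\lambda_i-\lambda_n)\geq\sum_{i<n}(\mu_i-\mu_n)
&=\sum_{j\leq m}(s_j-s_{m+1})+(n-1)\sum_{j>m}(s_{m+1}-s_j)\\
&\geq\kappa\binom{m+1}2+(n-1)(r-1)=\gamma_{n-1}(\Sigma)-n.
\end{align*}
This proves \eqref{E:goal}.
\end{proof}

Applying the theorem to $\cK$, which is positive by Corollary~\ref{C:kernel}, gives the following.

\begin{corollary}\label{C:below}
If $d<\delta$, then $F^A_{n,d}$ is essentially surjective.
\end{corollary}

\subsection{Exceptional Superalgebras}
Let $A$ be exceptional, with ideal $J$. In type M we have $1\notin[A,A]$, $\delta=n$ and $\nu_n(A)=n+1$. In type Q, fix an odd lift $c\in A$ of the generator of $\Cliff_u$. Then $[c,c]\in2u+J$, so $1\in[A,A]$. It follows that $\delta=\binom{n+1}2$ and $\nu_n(A)=\binom{n+2}2$.

\begin{lemma}\label{L:structure}
In type M, $J^2=[J,J]$ and $J/J^2$ is spanned by at most one element, which is odd. In type Q, $J=J^2=[J,J]$. In either type, if $J$ is nilpotent then $A$ is elementary.
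\end{lemma}

\begin{proof}
In type M, a supertrace $\tau\colon J\to\kk$ gives the supersymmetric associative form $\tau(xy)$, and every supersymmetric form on $J/J^2$ gives one too. This proves the first assertion. If $J$ is nilpotent and nonzero, it is therefore generated by an odd element $x$. If $x^2\neq0$, then $\beta(x,x^2)=\beta(x^2,x)=1$, with other values zero, is a forbidden form on $J/J^3$. So $A\cong\Cliff_0$.

In type Q, $[A,A]=[A,J]+\kk[c,c]$, and so $J=[A,J]$. Thus $\ad c$ is surjective on $J/J^2$, while its square is zero there. Hence $J=J^2$. Now $[a,xy]=[ax,y]+[ya,x]$ gives $J=[J,J]$. If $J$ is nilpotent, it is zero.
\end{proof}

\begin{lemma}\label{L:Jacts}
Let $M$ be positive of degree $d\leq\delta+n-2$, and let $x,y\in J$. In type M, $E_{n,n}^xE_{n,n}^y$ kills $M[1]$. In type Q, $E_{n,n}^x$ kills $M[1]$.
\end{lemma}

\begin{proof}
In type M we have $d\leq2n-2$, so a weight with $\lambda_n=1$ has $\lambda_i=1$ for some $i<n$. By positivity, $E_{i,n}^a$ and $E_{n,i}^b$ kill $M_\lambda$. Hence $E_{i,i}^{ab}=E_{n,n}^{ba}$ on $M_\lambda$, and so $E_{n,n}^{[a,b]}=0$ there. By Lemma~\ref{L:structure}, $J$ acts on $M[1]$ through multiples of a single odd operator of square zero.

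In type Q, let $M'=\sum_{x\in J}E_{n,n}^xM[1]$ and suppose $M'\neq0$. It is stable under $\gl_{n-1}(A)\oplus\gl_1(A)$. Let $\lambda$ be a maximal weight of $M'$ and put $T=M'_\lambda$. Positivity shows that $E_{n-1,n}^a$ kills $T$, so Lemma~\ref{L:Garland} applies. Since $J=[J,J]$, we have $T=\rho_n(J)T$.

If $\lambda_i=\lambda_{i+1}$, then $\rho_i=\rho_{i+1}$. As these maps supercommute, $\rho_i$ kills $[A,A]$, which gives $\lambda_i=0$, a contradiction. So $\lambda$ is strictly decreasing. If $\lambda_{n-1}\geq3$ then $d\geq\delta+n-1$, and therefore $\lambda_{n-1}=2$.

Put $H=\rho_{n-1}-\rho_n$. The quadratic term of $D_{n-1}D_n^{-1}$ vanishes, which says that
\[
H(a)H(b)+H(b)H(a)=H(ab+ba).
\]
Write $\langle a,b\rangle=\rho_{n-1}(a)\rho_n(b)$. Bracket this identity with elements of $\rho_{n-1}(A)$ and of $\rho_n(A)$, using at least one of each. Only the mixed terms survive. Thus
\[
\langle Pa,Qb\rangle=-\langle Pb,Qa\rangle
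\]
for all nonempty products $P,Q$ of operators in $\ad A$. For $X\in\ad A$, using this twice gives $\langle PXa,Qb\rangle=-\langle Pb,QXa\rangle=\langle Pa,QXb\rangle$. So for $X,Y\in\ad A$, the operator $\langle PYa,QXb\rangle$ equals both $\langle Pa,QXYb\rangle$ and $\langle Pa,QYXb\rangle$. Hence $\langle Pa,Q[X,Y]b\rangle=0$.

The elements $Pa$ span $[A,A]$, which contains $1$. The span of the elements $Q[X,Y]b$ contains $J$, because $J=[J,J]$. Therefore $\rho_n(J)=0$ and $T=0$, a contradiction.
\end{proof}

\begin{proposition}\label{P:exceptional}
If $A$ is exceptional and $d\leq\delta+n-2$, then $F^A_{n,d}$ is essentially surjective.
\end{proposition}

\begin{proof}
In $\cU$ put $\rho(a)=E_{n,n}^a1_{[1]}$ and $\omega(a,b)=\rho(a)\rho(b)-\rho(ab)$. If $\omega=0$, then $(C_1)$ holds throughout $\Pol_d$. In that case $\cK=0$, by Corollary~\ref{C:kernel} and Theorem~\ref{T:positive} with $t=2$.

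The map $\omega$ is supersymmetric, takes values in $\cK$, and satisfies $\omega(1,a)=0$ and
\begin{equation}\label{E:cocycle}
\rho(a)\omega(b,b')+\omega(a,bb')=\omega(a,b)\rho(b')+\omega(ab,b').
\end{equation}
Lemma~\ref{L:Jacts} applies to $\cK$ on both sides, since $A^{\mathrm{sop}}$ is exceptional of the same type as $A$.

In type M, let $Z$ be the smallest subspace of $\cK$ containing $\omega(J,J)$ and stable under left and right multiplication by $\rho(J)$. Modulo $\rho(J)Z+Z\rho(J)$, the map $\omega$ is a supersymmetric associative form on $J$, so it vanishes. Hence $Z=\rho(J)Z+Z\rho(J)$. As $\rho(J)^2$ kills $Z$ on both sides, iterating gives $Z=0$. So $\omega=0$.

In type Q, $\rho(J)$ kills $\cK$ on both sides. For $x,y\in J$ and $a\in A$, \eqref{E:cocycle} gives
\begin{equation}\label{E:cocycleQ}
\rho(a)\omega(x,y)+\omega(a,xy)=\omega(ax,y),
\end{equation}
as well as $\omega(x,y)\rho(a)+\omega(xy,a)=\omega(x,ya)$ and $\omega(y,ax)=\omega(ya,x)$. With supersymmetry, these show that $\omega(x,y)$ supercommutes with $\rho(A)$. Take $a=c$ in \eqref{E:cocycleQ} and bracket with $\rho(c)$ to get
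\[
2u\,\omega(x,y)=-[\rho(c),\omega(c,xy)].
\]
So $\omega(x,y)$ is a linear function of $xy$. By supersymmetry this function kills $[J,J]=J$. Thus $\omega(J,J)=0$, and \eqref{E:cocycleQ} with $J=J^2$ gives $\omega(A,J)=0$. Finally $\omega(c,c)=0$ by supersymmetry, so $\omega=0$.
\end{proof}

\subsection{Sharpness of the Bounds}
We return to arbitrary $A$.

\begin{lemma}\label{L:monotone}
If $F^A_{n,d+1}$ is essentially surjective, then so is $F^A_{n,d}$.
\end{lemma}

\begin{proof}
If $M\in\Pol_d$, then $M\otimes V_n\in\Pol_{d+1}$ is polynomial. Let $l(g)$ be a nonzero even linear function of the $(1,2)$ entry of $g$. It is a matrix coefficient of $V_n$, so $lD_M$ is a polynomial. Since $l$ is linear in $g-1$ and is not a zero divisor, $D_M$ is a polynomial.
\end{proof}

\begin{proposition}\label{P:sharp}
If $\delta<\infty$ and $F^A_{n,\delta}$ is essentially surjective, then $A$ is exceptional.
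\end{proposition}

\begin{proof}
First let $1\in[A,A]$. Then $\delta=\nu_{n-1}(A)<\nu_n(A)$. By Theorem~\ref{T:faithful} and \eqref{E:zero} there is a nonzero positive polynomial $M$ of degree $\delta$. Theorem~\ref{T:positive} gives $M[1]\neq0$. The action $\rho$ of $A$ on $M[1]$ is a superalgebra homomorphism, and $\rho(A)\neq\kk$ because $1\in[A,A]$.

Let $\tau\colon A\to A/[A,A]$ be the quotient map. It is nonzero, since some scalar extension of $A$ has a finite-dimensional simple quotient. Let $x\in\gl_n(A)$ act on $S=\Sym(A/[A,A])$ by multiplication by $\tau(\tr x)$, where $\tr x=\sum_ix_{i,i}$. As $\tau(1)=0$, the supermodule $M\otimes S$ is positive of degree $\delta$, and hence polynomial. Condition $(C_1)$ for it gives
\[
\rho(a)\otimes\tau(b)+\rho(b)\otimes\tau(a)=1\otimes\tau(ab).
\]
Taking $\tau(b)\neq0$ shows that $\rho(A)=\kk+\kk\rho(b)$. Since $1\in[A,A]$, this is $\Cliff_u$ for some $u\neq0$. Taking $\rho(a)\notin\kk$ and $b\in\ker\rho$ shows that $\ker\rho\subseteq[A,A]$. So $A$ is exceptional of type Q.

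Now let $1\notin[A,A]$, so that $\delta=n$. Choose an even supertrace $\chi\colon A\to\kk$ with $\chi(1)=1$. The character $\chi\circ\tr$ has weight $(1,\dotsc,1)$, so it is polynomial, and $(C_1)$ shows that $\chi$ is multiplicative. Put $J=\ker\chi$, and let $\beta$ be a homogeneous supersymmetric associative form on $J$. We must show that $\beta=0$.

Let $\tilde A=\kk\oplus J\oplus\kk\epsilon$, where $\epsilon$ has the parity of $\beta$. Give it the unital product with $x*y=xy+\beta(x,y)\epsilon$ for $x,y\in J$ and $J*\epsilon=\epsilon*J=\epsilon*\epsilon=0$. This product is associative, $\tilde A/\kk\epsilon=A$, and the projection $\tau\colon\tilde A\to\kk\epsilon$ is a supertrace. Let $x\in\gl_n(\tilde A)$ act on $L=\kk\oplus\kk\epsilon$ by multiplication by $(\chi+\tau)(\tr x)$. Then $L\in\Pol_n(\gl_n(\tilde A))$, and $D_L(g)\equiv\det\chi(g)$ modulo $\epsilon$. Here $\chi$ and $\tau$ are applied to matrices entrywise. For a point $z$ of $M_n(\kk\epsilon)$ we have $g+z=g(1+\chi(g)^{-1}z)$, and so
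\[
D_L(g+z)=D_L(g)+\tr\bigl(\adj(\chi(g))\,z\bigr).
\]

Hence $f(g)=D_L(g)-\tr\bigl(\adj(\chi(g))\,\tau(g)\bigr)$ descends to a series on $M_n(A)$. The subtracted term is a homogeneous polynomial of degree $n$. So both terms, as linear maps on $U(\gl_n(\tilde A))$, vanish on the ideal generated by \eqref{E:relations}. That ideal maps onto the corresponding ideal for $A$. Therefore $f$ factors through $\cU=\Gamma^nM_n(A)$ and is a polynomial. It follows that $L$ is polynomial. By $(C_1)$ the map $\chi+\tau$ is multiplicative, and so $\beta(x,y)\epsilon=\tau(x*y)=0$ for $x,y\in J$.
\end{proof}

\begin{proposition}\label{P:sharp2}
If $A$ is exceptional and $F^A_{n,\delta+n-1}$ is essentially surjective, then $A$ is elementary.
\end{proposition}

\begin{proof}
There is a $\gl_n(A/J)$-supermodule $M'$ of degree $\delta+n$ with $M'[2]\neq0$ and with all weight entries at least $2$. In type M, take the character of weight $(2,\dotsc,2)$. In type Q, take the simple polynomial $\mathfrak q_n$-supermodule of highest weight $(n+1,n,\dotsc,2)$ over the algebraic closure of $\kk$, and restrict scalars.

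Let $V'$ be the row vectors over $A$ of length $n$, with $x\cdot w=-wx$. Then $M'\otimes V'$ is positive of degree $\delta+n-1$, so it satisfies $(C_1)$. On $M'[2]\otimes V'[-1]=M'[2]\otimes A$, an element $x\in J$ acts by right multiplication by $-x$. Hence $xy=-yx$ for $x,y\in J$, subject to the rule of signs. Then $xyz=-zxy=xzy=-xyz$, so $J^3=0$. Apply Lemma~\ref{L:structure}.
\end{proof}

\subsection{Main Theorem}\label{SS:main}

\begin{theorem}\label{T:surjective}
Let $n\geq2$. The functor $F^A_{n,d}$ is essentially surjective onto $\Pol_d(\gl_n(A))$ if and only if one of the following holds:
\begin{enumerate}
\item $d<\delta$;
\item $A$ is exceptional and $d\leq\delta+n-2$;
\item $A$ is elementary.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (1) and (2) suffice by Corollary~\ref{C:below} and Proposition~\ref{P:exceptional}. If $A$ is elementary, then $(C_r)$ is automatic for $r\geq1$ by Lemma~\ref{L:rankone}, and Theorem~\ref{T:image} applies. Necessity follows from Lemma~\ref{L:monotone} and Propositions~\ref{P:sharp} and~\ref{P:sharp2}.
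\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{L:Morita} and Theorem~\ref{T:faithful}, the functor is an equivalence exactly when it is essentially surjective and $d<\nu_n(A)$.

Let $n\geq2$ and use Theorem~\ref{T:surjective}. Since $\delta\leq\nu_n(A)$, the range for a non-exceptional $A$ is $d<\delta$. In type M we have $\nu_n(A)-1=n\leq\delta+n-2$. In type Q we have $\nu_n(A)-1=\frac12n(n+3)=\delta+n$. This gives the five cases.

Let $n=1$ and $d\geq1$. By Lemma~\ref{L:rankone}, essential surjectivity means that $A_\0=\kk$ and $\dim A_\1\leq d$. This holds for elementary $A$. Conversely, suppose the functor is an equivalence. If $xy\neq0$ for some odd $x,y$, then $z(xy)=(zx)y$ shows that $A_\1=\kk y$. Otherwise $A$ maps onto $\kk$, so $d<\nu_1(A)=2$ and $\dim A_\1\leq1$. In both cases $A$ is elementary.
\end{proof}

\subsection{Some Consequences}

\begin{corollary}
Let $A$ be purely even and $n\geq2$. If $1\in[A,A]$, then $F^A_{n,d}$ is an equivalence for every $d$. Otherwise it is an equivalence exactly for $d\leq n$ when $A$ is exceptional, and exactly for $d\leq n-1$ when it is not.
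\end{corollary}

\begin{proof}
Type Q cannot occur. If $1\in[A,A]$, taking traces shows that $A$ has no nonzero finite-dimensional representation over any extension field. So $A$ is not exceptional and $\nu_{n-1}(A)=\infty$.
\end{proof}

\begin{corollary}
Let $A$ be finite-dimensional and not elementary, and let $n\geq2$. Then $A$ is not exceptional, and $F^A_{n,d}$ is an equivalence if and only if $d<\delta$.
\end{corollary}

\begin{proof}
If $A$ were exceptional, then $J^2=[J,J]$. Over the algebraic closure, $J$ could not map onto a simple quotient $\Sigma$ of $A$, because $[\Sigma,\Sigma]\neq\Sigma$. So $J$ would be nilpotent, contrary to Lemma~\ref{L:structure}.
\end{proof}

\begin{example}
Let $\mathcal D$ be the Weyl algebra and $n\geq2$. Theorem A gives the following ranges.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
A&F^A_{n,d}\text{ is an equivalence exactly when}\\\hline
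\kk[t^{\pm1}],\text{ or }\kk G\text{ with }1<|G|<\infty&d\leq n-1\\
\kk,\ \Cliff_0,\text{ or }\kk\times\mathcal D&d\leq n\\
\Cliff_1[t^{\pm1}],\text{ or }\kk[c^{\pm1}]\text{ with $c$ odd}&d<n(n+1)/2\\
\Cliff_1\times\mathcal D&d\leq n(n+3)/2-2\\
\Cliff_1&d\leq n(n+3)/2\\
M_{r|r}&d<((n-1)r+1)^2\\
\mathcal D&d\text{ is arbitrary}
\end{array}
\]
The third row covers the untwisted and twisted loop superalgebras of type Q. In that row $[A,A]=A_\0$ contains no nonzero ideal, so $A$ is not exceptional. The algebra $\kk\times\mathcal D$ is exceptional because a symmetric associative form on $\mathcal D$ comes from a trace, and $\mathcal D=[\mathcal D,\mathcal D]$. Thus all five cases of Theorem A occur.
\end{example}

\begin{thebibliography}{DKMZ}

\bibitem[BR]{BR} A.~Berele and A.~Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.

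\bibitem[BCM]{BCM} M.~Bre\v sar, M.~A.~Chebotar and W.~S.~Martindale III, \emph{Functional Identities}, Birkh\"auser, 2007.

\bibitem[CW]{CW} S.-J.~Cheng and W.~Wang, \emph{Dualities and Representations of Lie Superalgebras}, Grad. Stud. Math. 144, Amer. Math. Soc., 2012.

\bibitem[DKMZ]{DKMZ} N.~Davidson, J.~R.~Kujawa, R.~Muth and J.~Zhu, \emph{Superalgebra deformations of web categories: finite webs}, arXiv:2302.04073.

\bibitem[DG]{DG} S.~Doty and A.~Giaquinto, \emph{Presenting Schur algebras}, Int. Math. Res. Not. (2002); arXiv:math/0108046.

\bibitem[DW]{DW} J.~Du and J.~Wan, \emph{Presenting queer Schur superalgebras}, Int. Math. Res. Not. (2015); arXiv:1307.3296.

\bibitem[EK]{EK} A.~Evseev and A.~Kleshchev, \emph{Turner doubles and generalized Schur algebras}, Adv. Math. \textbf{317} (2017); arXiv:1603.03840.

\bibitem[Ga]{Ga} H.~Garland, \emph{The arithmetic theory of loop algebras}, J. Algebra \textbf{53} (1978), 480--551.

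\bibitem[GK]{GK} L.~Grimley and J.~R.~Kujawa, \emph{Schur--Weyl equivalences for wreath product superalgebras}, arXiv:2509.18598.

\bibitem[He]{He} I.~N.~Herstein, \emph{Noncommutative Rings}, Carus Math. Monogr. 15, Math. Assoc. America, 1968.

\bibitem[MNS]{MNS} N.~Manning, E.~Neher and H.~Salmasian, \emph{Integrable representations of root-graded Lie algebras}, J. Algebra \textbf{500} (2018), 253--302.

\bibitem[Mo]{Mo} S.~Montgomery, \emph{Fixed Rings of Finite Automorphism Groups of Associative Rings}, Lecture Notes in Math. 818, Springer, 1980.

\bibitem[Se]{Se} A.~N.~Sergeev, \emph{The tensor algebra of the identity representation as a module over the Lie superalgebras $\gl(n,m)$ and $Q(n)$}, Mat. Sb. \textbf{123} (1984), 422--430.

\bibitem[Ta]{Ta} E.~J.~Taft, \emph{Invariant Wedderburn factors}, Illinois J. Math. \textbf{1} (1957), 565--573.

\end{thebibliography}

\end{document}
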